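# Constant Subsidies Eliminate Envy When Goods Are Plentiful

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much money is needed to eliminate envy when indivisible items are divided among $n$ agents with non-additive valuations and marginal values of at most one dollar. Brustle, Dippel, Narayan, Suzuki and Vetta conjectured that a total subsidy linear in $n$ suffices for monotone valuations. The best previous bound is $O(n^{3/2}\sqrt{\log n})$. We prove that 161 dollars per agent suffice, for every $n\ge3$, whenever each agent's minimax share exceeds $700\,n\log_2 n$. This is optimal up to the constant. Without any size condition, envy can be eliminated by payments that lie within 161 dollars of each other for all agents but one. Parallel results hold for chores. The proof prices a long periodic schedule of lotteries with a single vector of Lagrange multipliers, and then recovers a deterministic allocation from a short stretch of the schedule.

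## 1 Introduction

Estates, shifts and course seats must often be divided without splitting individual items. An envy-free division may then fail to exist, and a common remedy is to compensate some agents with money (Maskin, 1987; Halpern and Shah, 2019). If no item changes the value of any bundle by more than one dollar, how much money is needed?

For additive valuations, Brustle et al. (2020) showed that one dollar per agent is enough. They conjectured that a total linear in the number $n$ of agents also suffices for general monotone valuations. The difficulty is that an agent's subsidy is the weight of a longest path in the envy graph. Rounding a fair fractional division introduces a small error in every bundle, and these errors can add up along a path through all the agents.

In this paper, we prove a constant bound per agent when goods are plentiful. The argument rests on three observations.

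First, the accumulated error is at most the duality gap of an assignment problem. It is therefore enough that the bundles have nearly equal prices and that all but two agents receive bundles for which they are essentially the highest bidder.

Second, two agents who are nearly indifferent among the bundles can fill any two vacancies. This lets us change the allocation one item at a time while the gap stays bounded.

Third, such indifference can be arranged for every $n$. We place lotteries over bundles on a cycle of very large prime length and apply a Borsuk–Ulam argument. Each of the other agents must also be the highest bidder often enough in every stretch of the cycle. We impose this only at low frequencies, so the number of equations per bundle does not grow with $n$.

Our main application is to goods. A subsidy of 161 dollars per agent suffices if every partition into $n$ bundles gives each agent some bundle that she values above $700\,n\log_2n$. For subadditive valuations, it is enough that each agent values the whole set above $700\,n^2\log_2n$. For chores, the size condition is needed for only one agent.

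We do not prove the conjecture in full. Our constant is larger than one. When the size condition fails, our result for goods may require one agent to pay up to $O(n\log n)$.

**Related Literature.** Halpern and Shah (2019) characterized the allocations that money can make envy-free. For monotone valuations, Brustle et al. (2020) obtained $2(n-1)$ dollars per agent, and Kawase et al. (2025) reduced this to $n-1$. One dollar suffices when all marginal values are zero or one (Barman et al., 2022). Dupré la Tour and Fujii (2025) combined equivariant topology with multilinear extensions to obtain a total of $O(n^{3/2}\sqrt{\log n})$ when $n$ is a prime power. That bound was extended in 2026 to every $n$, for nonnegative or nonpositive valuations; see the account in Panchapakesan and Vaish (2026, Section 1.1). These bounds do not improve as goods become plentiful.

We borrow several ideas:

- Frick and Soberón (2020) proposed escaping prime-power restrictions by placing sets on a long prime cycle, with nearby sets disjoint. We use this idea but no result of that preprint.
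- Our parametrization by labeled cuts follows necklace splitting (Alon, 1987).
- We bound the number of uncertain items by the constraint method of Blagojević, Frick and Ziegler (2014).
- Band-limited signals are used to count dimensions per unit of time by Gutman and Tsukamoto (2020).
- Matchings that can leave any one bundle vacant appear in cake cutting with a secretive agent (Woodall, 1980; Asada et al., 2018).

**Roadmap.** Section 2 sets up the problem, gives the construction and states the main theorem. Sections 3 and 4 apply it to goods and to chores. Section 5 discusses what remains open. All proofs are in Appendix A.

## 2 Balanced Schedules

Section 2.1 states the model, and Section 2.2 relates payments to Lagrange multipliers. Section 2.3 constructs the schedules, and Section 2.4 shows how they yield allocations.

### 2.1 General Setup

There are $n\ge3$ agents and a set $M=\{1,\dots,m\}$ of items. Agent $i$ has a valuation $v_i:2^M\to\mathbb R$ with $v_i(\emptyset)=0$ and

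$$|v_i(S\cup\{g\})-v_i(S)|\le1\qquad\text{for all }S\subseteq M,\ g\in M. \tag{2.1}$$

We speak of *goods* if all valuations are nonnegative and of *chores* if all are nonpositive. Monotone valuations are a special case.

An *allocation* is an ordered partition $A=(A_1,\dots,A_n)$ of all of $M$, with empty bundles allowed. Payments $s\in\mathbb R^n$ are *envy-free* for $A$ if

$$v_i(A_i)+s_i\ge v_i(A_j)+s_j\qquad\text{for all }i,j.$$

They are *subsidies* if $s\ge0$. Adding a constant to all payments preserves envy-freeness. Throughout, we write

$$R_n=700\,n\log_2n.$$

### 2.2 Multipliers and Payments

Consider assigning $n$ given bundles to the agents so as to maximize total value. Attach a multiplier $u_i$ to the constraint that agent $i$ receives one bundle. The Lagrangian then separates across bundles, and a bundle $S$ contributes its *price*

$$\pi(S)=\max_{1\le i\le n}\bigl(v_i(S)-u_i\bigr). \tag{2.2}$$

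By (2.1), one item changes the price by at most one. The *slack* of agent $i$ in an allocation $A$ is

$$e_i=\pi(A_i)-v_i(A_i)+u_i\ge0.$$

The next lemma is the longest-path argument of Halpern and Shah (2019), applied to values net of prices.

**Lemma 2.1.** *Suppose that an allocation has total slack at most $E$ for some $u\in\mathbb R^n$. Then its bundles can be reassigned so that the resulting allocation $A$ has envy-free payments*

$$s_i=\theta_i-\pi(A_i),\qquad 0\le\theta_i\le E.$$

*Proof.* See Appendix A.1.

### 2.3 The Construction

Put

$$k=n-1,\qquad \ell=\lceil\log_2n\rceil+1,\qquad H=16k\ell,\qquad L=2H+k+1.$$

Choose a prime $p>8m$ and let $d=\lfloor33p/8\rfloor$. Then

$$d+m<17p/4. \tag{2.3}$$

We call integers *dates* and residue classes modulo $k$ *slots*. The final allocation will consist of one bundle for each slot and one bundle of leftover items. Agents $1,\dots,k-1$ are *regular*. Agents $n-1$ and $n$ are the *reserve* agents.

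#### 2.3.1 Schedules of lotteries

Let $X$ be the join of $d+1$ copies of the discrete set $\mathbb Z_p$. A point of $X$ consists of weights $\lambda_0,\dots,\lambda_d\ge0$ with sum one and labels $a_0,\dots,a_d\in\mathbb Z_p$. A label is ignored when its weight is zero. The group $\mathbb Z_p$ acts on $X$ by adding a constant to all labels, and it acts trivially on $[0,1]$.

Fix $z=(y,t)\in X\times[0,1]$. Cut $[0,mp]$ into consecutive pieces of lengths $mp\lambda_0,\dots,mp\lambda_d$, labeled $a_0,\dots,a_d$. For an item $g$ and an integer $a$, let $\nu_g(a)$ be the length of the part of $[(g-1)p,gp]$ with label $a\bmod p$. Define real numbers $(b_{g,a})_{a\in\mathbb Z}$ by

$$b_{g,a+1}-b_{g,a}=\nu_g(a),\qquad \sum_{a=0}^{p-1}(b_{g,a}-a)=0. \tag{2.4}$$

Write $[w]_0^1=\min\{1,\max\{0,w\}\}$, and set

$$x_j(g)=\sum_{a\equiv j\ (\mathrm{mod}\ k)}\Bigl[\min\{j-b_{g,a},\ b_{g,a+1}-j\}-\tfrac L2-tp\Bigr]_0^1,\qquad j\in\mathbb Z. \tag{2.5}$$

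At most one term is nonzero, so $x_j(g)\in[0,1]$. In words, item $g$ belongs to slot $a\bmod k$ during the interval $[b_{g,a},b_{g,a+1}]$, and it is withdrawn near both ends of that interval.

The lottery at date $j$ draws a bundle $S$ that contains each item $g$ independently with probability $x_j(g)$. We write $\mathbb E_j$ for its expectation and put $\bar{\mathbb E}=\frac1p\sum_{j=0}^{p-1}\mathbb E_j$.

The *activity* of item $g$ at date $j$ is

$$\min\{x_j(g)+x_{j+k}(g),\ 2-x_j(g)-x_{j+k}(g)\}.$$

The item is *active* if this number is positive. A bundle $S$ is *eligible at date $j$* if

$$\{g:x_j(g)=x_{j+k}(g)=1\}\ \subseteq\ S\ \subseteq\ \{g:x_j(g)+x_{j+k}(g)>0\}. \tag{2.6}$$

Two bundles eligible at the same date differ only in active items. Every bundle in the support of the lottery at date $j$ is eligible at both $j-k$ and $j$.

Finally, the *window* at date $j$ is $J(j)=\{j-H,\dots,j+H+1\}$.

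**Lemma 2.2.** *The sequence $(x_j)$ is $p$-periodic and continuous in $z$. Adding one to all labels replaces $x_j$ by $x_{j-1}$. Moreover:*

1. *Bundles that are eligible at dates in the same window and in different slots are disjoint.*
2. *Some date has at most 16 active items.*
3. *If $t=1$, then $x_j=0$ for all $j$.*
4. *If $t=0$, there is a window with the following property. Any choice of one bundle per slot, each eligible at a date of that slot in the window, leaves out at most $281k\ell$ items.*

*Proof.* See Appendix A.2.

#### 2.3.2 Multipliers

Let $\beta=n\ln(2k^3)$. Given $u_1,\dots,u_{k-1}$, define

$$\pi_0(S)=\max_{i<k}\bigl(v_i(S)-u_i\bigr),\qquad
q_i(S)=\frac{e^{\beta(v_i(S)-u_i)}}{\sum_{h<k}e^{\beta(v_h(S)-u_h)}}\quad(i<k).$$

Thus $q_i(S)$ is a smoothed indicator that $i$ is the highest regular bidder for $S$. We choose the multipliers so that all regular agents win equally often over a full period.

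**Lemma 2.3.** *There are continuous, $\mathbb Z_p$-invariant functions $u_1(z),\dots,u_{k-1}(z)$ such that*

$$\bar{\mathbb E}\,q_i=\frac1{k-1}\quad(i<k),\qquad \bar{\mathbb E}\,\pi_0=0. \tag{2.7}$$

*Proof.* See Appendix A.3.

For each reserve agent $h$, put $u_h(z)=\bar{\mathbb E}\,v_h+32$. From now on, the price (2.2) is computed with these $n$ multipliers.

#### 2.3.3 Balance conditions

Equal frequencies over a full period are not enough, because bundles from distant dates may overlap. The following weights give local averages that can be equalized with few equations.

**Lemma 2.4.** *There is a function $\kappa:\mathbb Z\to[0,\infty)$ with these properties.*

1. *Its sum over each residue class modulo $k$ is one.*
2. *$\sum_{|r|>H}\kappa(r)\le 1/(2k)$.*
3. *There is a shift-invariant space $U$ of real $p$-periodic sequences of mean zero, with $\dim U\le p/(8k)$, such that the following holds. For every real $p$-periodic $f$, the sequence $j\mapsto\sum_r\kappa(r)f(j+r)$ is a constant plus an element of $U$.*

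*Proof.* See Appendix A.4.

Let $\alpha_j$ be the seventeenth largest activity at date $j$, with $\alpha_j=0$ if $m<17$.

**Definition 2.1.** A point $z$ is *balanced* if each of the sequences

$$\alpha_j,\qquad \mathbb E_j\pi_0,\qquad \mathbb E_jv_{n-1},\qquad \mathbb E_jv_n,\qquad
\sum_r\kappa(r)\,\mathbb E_{j+r}\,q_i\quad(i<k) \tag{2.8}$$

is constant in $j$. The set of balanced points is denoted by $Z$.

### 2.4 Properties of the Construction

We first show that balanced points exist, in a form that supports an intermediate value argument in $t$.

**Proposition 2.1.** *Let $\sigma:Z\to\{-1,1\}$ be continuous and $\mathbb Z_p$-invariant. If $\sigma=1$ at every balanced point with $t=1$, then $\sigma=1$ at some balanced point with $t=0$.*

*Proof.* See Appendix A.5.

At a balanced point, eligible bundles have nearly equal prices, and the reserve agents are nearly indifferent among them.

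**Proposition 2.2.** *At a balanced point, every eligible bundle $S$ satisfies*

$$\pi(S)=\pi_0(S)\in[-16,16],\qquad v_h(S)-u_h\in[-48,-16]\quad(h=n-1,n).$$

*Proof.* See Appendix A.6.

Say that a regular agent $i$ *accepts* $S$ if $v_i(S)-u_i>\pi_0(S)-1/n$.

**Definition 2.2.** A *configuration* on a window consists of:

- one bundle for each slot, eligible at some date of that slot in the window;
- an assignment of the regular agents to distinct slots, such that each accepts the bundle in her slot.

Exactly one slot is *vacant*. The *remainder* $P$ is the set of items in none of the $k$ bundles.

By Lemma 2.2(1), the $k$ bundles and the remainder partition $M$. We allow two kinds of *moves* between configurations on a window. The first adds or removes one item in the bundle of the vacant slot. The second transfers a regular agent to the vacant slot and leaves all bundles unchanged. Both are reversible, and each changes $P$ by at most one item.

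**Proposition 2.3.** *At a balanced point, any two consecutive windows have a common configuration. Any two configurations on the same window are connected by moves.*

*Proof.* See Appendix A.7.

These facts let us adjust the price of the remainder until it matches the other prices. The only possible obstacle is a remainder that is already very small.

**Theorem 2.1.** *Every instance with goods or with chores has an allocation $A$ and envy-free payments $s$ for which one of the following holds.*

1. *Any two payments differ by at most 161.*
2. *There is an agent $e$ with $|A_e|\le R_n$ such that the other agents' payments differ from each other by at most 161, and from $s_e$ by at most $R_n$. In addition:*
   - *For goods, $s_e\le s_j+129$ for all $j$, and some agent values every bundle of $A$ at $R_n$ or less.*
   - *For chores, $s_e\ge s_j-129$ for all $j$, and agent $n$ values every bundle of $A$ at $-R_n$ or more.*

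*Proof.* See Appendix A.8.

## 3 Application to Goods

The *minimax share* of agent $i$ is

$$\mu_i=\min_A\ \max_j|v_i(A_j)|,$$

where $A$ ranges over all allocations. For goods, it is the value she is sure to obtain if she chooses first from a partition made by someone else.

**Corollary 3.1.** *Consider an instance with goods.*

1. *If $\mu_i>700\,n\log_2n$ for every agent $i$, then some allocation has envy-free subsidies of at most 161 per agent and at most $161(n-1)$ in total.*
2. *In every case, some allocation has envy-free payments that lie in $[0,161]$ for all agents but one, and in $[-R_n,161]$ for that agent.*

*Proof.* See Appendix A.9.

The condition in the first part is easy to check in two common settings. If $v_i$ is subadditive, then $\mu_i\ge v_i(M)/n$, so $v_i(M)>700\,n^2\log_2n$ suffices. If every marginal value is at least $\gamma>0$, then $\mu_i\ge\gamma m/n$. In that case $m>700\,\gamma^{-1}n^2\log_2n$ suffices, and the goods may be complements.

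The bound has the right order even for arbitrarily plentiful goods. Suppose that $v_i(S)=|S|$ for all $i$ and that $m\equiv1\pmod n$. Envy-freeness requires $|A_i|+s_i$ to be the same for all agents. The subsidies therefore total at least $n\lceil m/n\rceil-m=n-1$.

## 4 Application to Chores

For chores, the exceptional agent in Theorem 2.1 is compensated rather than charged. We therefore obtain subsidies in every instance.

**Corollary 4.1.** *Consider an instance with chores.*

1. *If $\mu_i>700\,n\log_2n$ for at least one agent $i$, then some allocation has envy-free subsidies of at most 161 per agent.*
2. *In every case, some allocation has envy-free subsidies of at most 161 for all agents but one, and at most $R_n$ for that agent.*

*Proof.* See Appendix A.9.

## 5 Conclusion

A constant subsidy per agent eliminates envy once minimax shares are of order $n\log n$. This requires neither additivity nor any arithmetic condition on $n$.

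The size condition comes from the items that are withdrawn while they change slots. There are $O(n\log n)$ of them, and they must fit into a single bundle. Whether a linear total subsidy suffices without the condition remains open, as does the bound of one dollar per agent. Our proof is topological and does not give a polynomial-time algorithm.

## Appendix A: Proofs

### A.1 Proof of Lemma 2.1

Reassign the bundles to maximize total value. Total slack equals $\sum_i\pi(A_i)+\sum_iu_i-\sum_iv_i(A_i)$, so it is still at most $E$.

Give the arc $(i,j)$ the weight

$$w(i,j)=\bigl(v_i(A_j)-\pi(A_j)\bigr)-\bigl(v_i(A_i)-\pi(A_i)\bigr).$$

Since $v_i(A_j)-\pi(A_j)\le u_i$, we have $w(i,j)\le e_i$. Prices cancel around a cycle, so optimality of the assignment implies that no cycle has positive weight.

Let $\theta_i$ be the largest weight of a simple path starting at $i$, including the path with no arcs. Then $0\le\theta_i\le\sum_je_j\le E$. Because no cycle is positive, $\theta_i\ge w(i,j)+\theta_j$ for all $i,j$. These are exactly the envy-freeness inequalities for $s_i=\theta_i-\pi(A_i)$. ∎

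### A.2 Proof of Lemma 2.2

The numbers $\nu_g(a)$ are continuous on $X$ and sum to $p$ over a period. By (2.4), each $b_{g,a}$ is an affine function of them, and $b_{g,a+p}=b_{g,a}+p$. The differences $b_{g,a}-a$ are therefore uniformly bounded. For a fixed $j$, only a fixed finite set of terms in (2.5) can be nonzero, which gives continuity. Replacing $(a,j)$ by $(a+p,j+p)$ gives periodicity. Adding one to the labels replaces $b_{g,a}$ by $b_{g,a-1}+1$, and hence $x_j$ by $x_{j-1}$.

Let $r_g$ be the number of $a\in\{0,\dots,p-1\}$ with $\nu_g(a)>0$. The $d$ cuts and the $m-1$ boundaries between items divide $[0,mp]$ into at most $d+m$ intervals. By (2.3),

$$\sum_gr_g\le d+m<17p/4. \tag{A.1}$$

**Part 1.** Suppose that $x_j(g)>0$ and $x_{j'}(g)>0$, with $j\not\equiv j'\pmod k$. The two dates lie in different intervals $[b_{g,a},b_{g,a+1}]$, each at distance more than $L/2$ from the endpoints. Hence $|j-j'|>L$.

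Eligibility at the dates of $J(j_0)$ involves only the lotteries at dates in

$$I(j_0)=[\,j_0-H,\ j_0+H+1+k\,],$$

an interval of length $L$. So no item belongs to eligible bundles of two different slots.

**Part 2.** Fix $g$ and $a$ with $\nu_g(a)>0$. View the corresponding term of (2.5) as a continuous function of a real variable $j$. The set on which it lies strictly between zero and one is covered by two intervals of length at most one.

If its values at $j$ and $j+k$ are neither both zero nor both one, then $[j,j+k]$ meets one of these two intervals. Since $k\ge2$, each of them meets at most two intervals $[j,j+k]$ with $j\equiv a\pmod k$.

Item $g$ is thus active at no more than $4r_g$ dates per period. By (A.1), there are fewer than $17p$ active pairs $(g,j)$ per period. Some date therefore has at most 16 active items.

**Part 3.** The minimum in (2.5) is at most $p/2$, so every term vanishes when $t=1$.

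**Part 4.** Let $t=0$. Call $g$ *steady* at $j_0$ if no point $b_{g,a}$ is within distance $L/2+1$ of $I(j_0)$. In that case $I(j_0)$ lies inside a single interval $[b_{g,a},b_{g,a+1}]$, and $x_j(g)=1$ for all $j\in I(j_0)$ with $j\equiv a\pmod k$. By (2.6), $g$ belongs to every bundle eligible for that slot in $J(j_0)$. Only unsteady items can be left out.

The points $b_{g,a}$ take $r_g$ distinct values modulo $p$. Each makes $g$ unsteady for at most $2L+3$ values of $j_0$ per period. Since $k\ge2$ and $\ell\ge3$,

$$2L+3=64k\ell+2k+5\le66k\ell.$$

By (A.1), some $j_0$ has at most $\frac{17}4\cdot66k\ell<281k\ell$ unsteady items. ∎

### A.3 Proof of Lemma 2.3

For $u\in\mathbb R^{k-1}$, consider the smoothed dual function

$$D(u;z)=\bar{\mathbb E}\Bigl[\frac1\beta\ln\sum_{i<k}e^{\beta(v_i(S)-u_i)}\Bigr]+\frac1{k-1}\sum_{i<k}u_i.$$

It is jointly continuous and invariant under the action on $z$. It does not change when a constant is added to all the $u_i$.

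On the hyperplane $\sum_iu_i=0$, the function is strictly convex and satisfies $D(u;z)\ge-m-\min_iu_i$. Also $D(0;z)\le m+\beta^{-1}\ln k$. It therefore has a unique minimizer on the hyperplane, and this minimizer lies in a compact set independent of $z$. By uniqueness, the minimizer is continuous and invariant in $z$.

This point minimizes $D$ over all of $\mathbb R^{k-1}$. The first-order conditions give $\bar{\mathbb E}\,q_i=1/(k-1)$. Finally, add the number $\bar{\mathbb E}\,\pi_0$ to every $u_i$. This leaves each $q_i$ unchanged, preserves continuity and invariance, and makes $\bar{\mathbb E}\,\pi_0=0$. ∎

### A.4 Proof of Lemma 2.4

For real $w$, let

$$\kappa(w)=C\left(\frac{\sin(\pi w/H)}{\pi w/H}\right)^{2\ell},$$

where $C$ is chosen so that $\int\kappa=k$. In this subsection only, $\pi$ denotes the usual constant.

The Fourier transform $\hat\kappa(\xi)=\int\kappa(w)e^{-2\pi\mathrm i\xi w}dw$ is a multiple of the $2\ell$-fold convolution of the indicator of $[-\frac1{2H},\frac1{2H}]$. It is continuous and vanishes for $|\xi|\ge\ell/H=1/(16k)$. Since $\kappa(w)=O(w^{-2})$, Poisson summation applies.

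**Part 1.** Poisson summation gives $\sum_r\kappa(j+rk)=\hat\kappa(0)/k=1$.

**Part 2.** For $|w|\le\ell^{-1/2}$, we have $(\sin w/w)^{2\ell}\ge1-\ell w^2/3\ge2/3$. Hence $k\ge4CH/(3\pi\sqrt\ell)$. It follows that

$$\sum_{|r|>H}\kappa(r)\le2C\int_H^\infty\Bigl(\frac H{\pi w}\Bigr)^{2\ell}dw
=\frac{2CH}{(2\ell-1)\pi^{2\ell}}\le5k\cdot9^{-\ell}.$$

Since $\ell\ge3$, we have $9^\ell\ge10\cdot4^{\ell-1}\ge10k^2$. The last expression is therefore at most $1/(2k)$.

**Part 3.** Poisson summation also shows that $\sum_r\kappa(r)e^{2\pi\mathrm i\xi r}=0$ whenever $\xi$ is at distance at least $1/(16k)$ from the integers. We may thus take $U$ to be the span of the sequences $\cos(2\pi aj/p)$ and $\sin(2\pi aj/p)$, for integers $1\le a<p/(16k)$. ∎

### A.5 Proof of Proposition 2.1

We use two standard facts.

**(F1)** The join of $d+1$ copies of $\mathbb Z_p$ is $(d-1)$-connected. Consequently, every finite free $\mathbb Z_p$-complex of dimension at most $d$ maps equivariantly into it (Matoušek, 2003, Section 6.2).

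**(F2)** Let $f$ be an equivariant self-map of a finite $\mathbb Z_p$-CW complex. Its Lefschetz number is congruent modulo $p$ to that of its restriction to the fixed-point set. Indeed, after equivariant cellular approximation, each free orbit of cells contributes a multiple of $p$ to the traces.

**Step 1. The test map.** Let $W$ be the space of real $p$-periodic sequences of mean zero, and put $V=W^4\oplus U^{k-1}$. The shift action of $\mathbb Z_p$ on $V$ has no nonzero fixed vector, and

$$\dim V+1\le4(p-1)+p/8+1\le d.$$

Subtract its mean from each sequence in (2.8). By Lemmas 2.2–2.4, this defines a continuous equivariant map $F:X\times[0,1]\to V$ whose zero set is $Z$.

**Step 2. A map without zeros.** Suppose that the conclusion fails. Then

$$(X\times\{0\})\cup\sigma^{-1}(-1)\qquad\text{and}\qquad(X\times\{1\})\cup\sigma^{-1}(1)$$

are disjoint closed invariant sets. By Urysohn's lemma and averaging over $\mathbb Z_p$, there is a continuous invariant function $\varphi$ equal to $-1$ on the first set and $1$ on the second.

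The map

$$G(y,t)=\bigl(t(1-t)F(y,t),\ \varphi(y,t)\bigr)\in V\oplus\mathbb R$$

is equivariant and never zero. It equals $(0,-1)$ when $t=0$ and $(0,1)$ when $t=1$.

**Step 3. The contradiction.** Let $\mathbb Z_p$ act on $\mathbb C$ by the $p$-th roots of unity. Since $p$ is prime, it acts freely on the unit sphere of $V\oplus\mathbb C$. This sphere has dimension $\dim V+1\le d$, so by (F1) it maps equivariantly into $X$.

Composing with $G/\|G\|$ gives an equivariant map from the suspension of that sphere to the unit sphere of $V\oplus\mathbb R$. The suspension is the unit sphere $\Sigma$ of $V\oplus\mathbb C\oplus\mathbb R$. We thus obtain an equivariant map $f:\Sigma\to\Sigma$ that fixes both poles and is not surjective.

A map of a sphere that is not surjective is null-homotopic, so $f$ has Lefschetz number $1$. The fixed-point set of the action consists of the two poles, and the restriction of $f$ to it has Lefschetz number $2$. This contradicts (F2). ∎

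### A.6 Proof of Proposition 2.2

By Lemma 2.2(2), $\alpha_j=0$ at some date. At a balanced point it follows that $\alpha_j=0$ at every date. Every date therefore has at most 16 active items.

Let $S$ be eligible at $j$. It differs in at most 16 items from each bundle in the support of the lottery at $j$. By (2.1),

$$|\pi_0(S)-\mathbb E_j\pi_0|\le16,\qquad|v_h(S)-\mathbb E_jv_h|\le16.$$

Balance and (2.7) give $\mathbb E_j\pi_0=0$. For a reserve agent $h$, balance gives $\mathbb E_jv_h=u_h-32$. This proves both inclusions. They imply $v_h(S)-u_h\le\pi_0(S)$, so $\pi(S)=\pi_0(S)$. ∎

### A.7 Proof of Proposition 2.3

Fix $j_0$ and let $K=\{j_0-H,\dots,j_0+H\}=J(j_0-1)\cap J(j_0)$. Join a regular agent to a slot if she accepts some bundle that is eligible at a date of that slot in $K$.

**Step 1. Hall's condition with surplus.** Let $Y$ be a nonempty set of regular agents, and let $\Gamma(Y)$ be the set of slots joined to it. The weights $\kappa$ sum to $k$. By (2.7) and balance,

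$$\sum_r\kappa(r)\,\mathbb E_{j_0+r}\sum_{i\in Y}q_i=\frac{k|Y|}{k-1}.$$

Split the dates $j_0+r$ into three groups.

- Dates outside $K$ contribute at most $1/(2k)$, by Lemma 2.4(2).
- Dates in $K$ whose slot is in $\Gamma(Y)$ contribute at most $|\Gamma(Y)|$, by Lemma 2.4(1).
- At the remaining dates, no agent of $Y$ accepts any bundle in the support of the lottery. There $q_i\le e^{-\beta/n}=1/(2k^3)$ for each $i\in Y$. These dates contribute at most $k|Y|/(2k^3)\le1/(2k)$.

Hence

$$|\Gamma(Y)|\ge|Y|+\frac{|Y|}{k-1}-\frac1k>|Y|.$$

**Step 2. A spanning tree.** We use a theorem of Lovász (1970). If every nonempty set $Y$ on one side of a bipartite graph has at least $|Y|+1$ neighbors, then the graph contains a forest in which each vertex of that side has degree exactly two.

We may therefore regard the $k-1$ regular agents as the edges of a spanning tree on the $k$ slots. For each agent and each of her two endpoints, designate one bundle that witnesses the connection.

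Root the tree at slot $0$. Place each agent at her endpoint farther from the root, with the designated bundle. Put a fixed bundle, eligible at a date of slot $0$ in $K$, in that slot. The result is a configuration $C^*$ on both $J(j_0-1)$ and $J(j_0)$.

**Step 3. Connectivity.** We show that every configuration on $J(j_0)$ can be moved to $C^*$.

The bundles eligible at one date form an interval of sets, so they are connected by changes of single items. The intervals at dates $j$ and $j+k$ intersect. The bundle of the vacant slot can therefore be changed, by moves, into any bundle eligible for that slot in the window.

Call an agent *settled* if she occupies one of her endpoints with the designated bundle. If the vacant slot is one of her endpoints, we can *call* her: change its bundle to her designated bundle and transfer her there. She is then settled, and no other agent is affected.

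Suppose that some agent is unsettled. Take a shortest path in the tree from the vacant slot to an endpoint of an unsettled agent. All edges of this path are settled agents. The first of them must occupy her far endpoint, because her near endpoint is vacant. Calling her advances the vacancy by one step. Continue to the end of the path, and then call the unsettled agent. This increases the number of settled agents.

Once all agents are settled, move the vacancy to slot $0$ in the same way. Each agent must then occupy her endpoint farther from the root. Changing the bundle in slot $0$ yields $C^*$. ∎

### A.8 Proof of Theorem 2.1

**Step 1. Every configuration gives an allocation with small slack.** Take a configuration at a balanced point, with remainder $P$. Give $P$ to an agent $h$ who attains the maximum in $\pi(P)$.

If $h$ is a reserve agent, give the bundle of the vacant slot to the other reserve agent. If $h$ is regular, give that bundle and the bundle of $h$'s slot to the two reserve agents. In both cases, all other regular agents keep the bundles of their slots.

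Agent $h$ has zero slack. By Proposition 2.2, every other regular agent has slack below $1/n$, and each reserve agent has slack at most $64$. Total slack is at most $129$. After a reassignment, Lemma 2.1 gives envy-free payments

$$s_i=\theta_i-\pi(A_i),\qquad0\le\theta_i\le129. \tag{A.2}$$

All bundles other than $P$ have prices in $[-16,16]$. The payments of their holders thus differ by at most $129+32=161$. If also $|\pi(P)|\le16$, the first alternative of the theorem holds.

We may therefore assume that $|\pi(P)|>16$ for every configuration at every balanced point.

**Step 2. The sign of $\pi(P)$.** A move changes $\pi(P)$ by at most one, so it cannot change the sign. By Proposition 2.3, all configurations on all windows at a balanced point $z$ give the same sign. Let $\sigma(z)$ be this sign in the case of goods, and its negative in the case of chores.

The function $\sigma$ is invariant, because the group shifts the dates and preserves the multipliers.

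It is also continuous on $Z$. The conditions $x_j(g)>0$ and $x_j(g)<1$ are open, so a bundle eligible at $z$ stays eligible nearby. Acceptance is an open condition too. A configuration at $z$ is thus a configuration at all nearby points, and the price of its remainder varies continuously.

When $t=1$, the only eligible bundle is empty. Hence $P=M$, and $\pi(\emptyset)=0$ by (2.7) and Proposition 2.2. We have $\pi(M)\ge\pi(\emptyset)$ for goods and $\pi(M)\le\pi(\emptyset)$ for chores. In both cases $\sigma=1$.

By Proposition 2.1, there is a balanced point with $t=0$ and $\sigma=1$.

**Step 3. A small remainder.** At this point, take a configuration on the window of Lemma 2.2(4). Its remainder has at most $R=281k\ell$ items. For $n\ge3$ we have $\ell\le2.27\log_2n$, and so

$$R+161\le R_n.$$

Apply Step 1, and let $e$ be the agent who holds $P$ after the reassignment. Below, $S$ denotes any of the other bundles.

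*Goods.* Nonnegativity gives $\pi(\emptyset)\le\pi(S)\le16$, so

$$16<\pi(P)\le R+16.$$

By (A.2), $-R-161\le s_e-s_j\le129$ for all $j$. The agent $h$ who attains $\pi(P)$ satisfies

$$v_h(S)-u_h\le16<v_h(P)-u_h.$$

She therefore values every bundle at no more than $v_h(P)\le R$.

*Chores.* Nonpositivity gives $\pi(\emptyset)\ge\pi(S)\ge-16$, so

$$-R-16\le\pi(P)<-16.$$

By (A.2), $-129\le s_e-s_j\le R+161$ for all $j$. The reserve agent $n$ satisfies $v_n(S)-u_n\ge-48$ and $v_n(P)-u_n<-16$. Hence $v_n(S)>v_n(P)-32$, and she values every bundle at $-R-32$ or more.

In both cases, the second alternative holds. ∎

### A.9 Proofs of Corollaries 3.1 and 4.1

**Goods.** The second alternative of Theorem 2.1 implies that $\mu_h\le R_n$ for some agent $h$. Under the hypothesis of Corollary 3.1(1), the first alternative must therefore hold. Shift the payments so that the smallest is zero.

For Corollary 3.1(2), only the second alternative needs attention. Shift the payments so that the smallest among the agents other than $e$ is zero. Their payments then lie in $[0,161]$, and $s_e\in[-R_n,129]$.

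**Chores.** For Corollary 4.1(1), number the agents so that $\mu_n>R_n$. This rules out the second alternative, and we again shift the smallest payment to zero.

For Corollary 4.1(2), shift the smallest of all $n$ payments to zero. The first alternative is immediate, so assume the second. If the smallest payment is $s_e$, then every payment is at most $129$. Otherwise, the agents other than $e$ receive at most $161$, and $e$ receives at most $R_n$. ∎
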